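\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\defeq}{\mathrel{:\equiv}}
\newcommand{\N}{\mathbb N}
\newcommand{\UU}{\mathcal U}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\fix}{\operatorname{\mathsf{fix}}}
\newcommand{\isEquiv}{\operatorname{\mathsf{isEquiv}}}
\newcommand{\Idem}{\mathsf{Idem}}
\newcommand{\PIdem}{\mathsf{PIdem}}
\newcommand{\QIdem}{\mathsf{QIdem}}
\newcommand{\SIdem}{\mathsf{SIdem}}
\newcommand{\Retr}{\mathsf{Retr}}
\newcommand{\Pres}{\mathsf{Pres}}
\newcommand{\Tame}{\mathsf{Tame}}
\newcommand{\pre}{\mathsf{pre}}
\newcommand{\can}{\mathsf{can}}
\newcommand{\taut}{\mathsf{taut}}
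\newcommand{\cl}{\mathsf{cl}}
\newcommand{\pt}{\mathsf{pt}}

\title{Coherent Idempotents and Free Loops in Martin-L\"of Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shulman used univalence to construct a type of fully coherent idempotents on a type $X$. He asked whether it can be defined without univalence, and whether it embeds into the types of pre-idempotents and of quasi-idempotents. We answer these three questions. Using function extensionality only, we define a type $\Idem(X)$ and prove that it classifies the retracts of $X$. We then show that the pre-idempotents which split form the free loop space of $\Idem(X)$, with the coherent idempotents as the constant loops. Consequently, $\Idem(X)$ embeds into the pre-idempotents exactly when $X$ is a $1$-type. It embeds into the quasi-idempotents when $X$ is a $2$-type, and for loop spaces this condition is also necessary.
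\end{abstract}

\maketitle

\section{Introduction}

A map $f$ from a set to itself with $f\circ f=f$ is the same thing as a retract of that set. Up to homotopy this breaks down: Freyd and Heller~\cite{FH} exhibit a homotopy idempotent that comes from no retract. The correspondence is restored by adding an infinite tower of coherence conditions, which gives the \emph{coherent idempotents} of Lurie~\cite[Section 4.4.5]{HTT}.

Shulman~\cite{Sh} studied the matter in intensional type theory. He calls $f:X\to X$ with a homotopy $I:f\circ f\sim f$ a \emph{pre-idempotent}, and a \emph{quasi-idempotent} if the first coherence condition is supplied as well. Adapting a result of Lurie, he proved that quasi-idempotents split. Under univalence, he showed further that the type of retracts of $X$ is itself a retract of the type of quasi-idempotents. This gives a type of coherent idempotents on $X$, equivalent to the type of retracts and in the same universe as $X$. His article ends with a list of open problems, among them the following.
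\begin{enumerate}
\item Can one define, without univalence, a type that becomes equivalent to the type of coherent idempotents once univalence is assumed?
\item Is the map from coherent idempotents to pre-idempotents an embedding?
\item Is the map from coherent idempotents to quasi-idempotents an embedding?
\end{enumerate}
The last two ask whether the tower of coherences is unique, if it exists, once its beginning is given.

The answer to the first question is positive, and more is true than was asked. Our type $\Idem(X)$ can be proved correct without univalence: every retract of $X$ is equivalent to the one named by a unique element of $\Idem(X)$. Paths in $\Idem(X)$ are therefore equivalences of retracts, even if the universe is not univalent.

For the second question, we determine exactly what a homotopy $I$ records. A pre-idempotent that splits amounts to a coherent idempotent together with a loop at it. The coherent structures on such a pre-idempotent are the trivializations of this loop. It follows that the map in question is an embedding if and only if $X$ is a $1$-type. A constant map on the $2$-sphere, with reflexivity as its witness, already has infinitely many coherent structures.

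The third question has a negative answer as well, with the threshold one level higher. The map is an embedding for all $2$-types, and fails to be one for every loop space that is not a $2$-type.

From~\cite{Sh} we take the splitting theorem and the use of a sequential limit to recover a retract. Our last counterexample builds on the analysis given there of quasi-idempotent structures on the identity. We also use the fixed points of an endomap as a substitute for a type through which it factors, a technique that Kraus, Escard\'o, Coquand and Altenkirch~\cite{KECA} use for propositional truncation. The proofs below have not been checked in a proof assistant.

\subsection*{Contents}
Section~\ref{sec:prelim} fixes the theory and the notation, and Section~\ref{sec:orbits} proves three lemmas on backward orbits. We construct $\Idem(X)$ in Section~\ref{sec:idem} and identify its free loop space in Section~\ref{sec:loops}. Sections~\ref{sec:pre} and~\ref{sec:quasi} answer the two embedding questions. Section~\ref{sec:open} lists what remains open.

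\section{Preliminaries}\label{sec:prelim}

We use intensional Martin-L\"of type theory with $\mathbf 1$, $\N$, $\Sigma$-types, identity types, and $\Pi$-types with the judgmental $\eta$-rule. Function extensionality is assumed throughout, so we pass freely between homotopies $g\sim g'$ and paths $g=g'$. Univalence and higher inductive types are used only where we say so. Terminology follows~\cite{HoTT}. We write $\equiv$ for judgmental equality and $p\cdot q$ for $p$ followed by $q$.

\emph{Singletons.} The types $\Sigma_y(x=y)$ and $\Sigma_{g'}(g\sim g')$ are contractible, as are their mirror images. To \emph{contract} such a pair inside an iterated $\Sigma$-type is to replace it by its centre. The corresponding induction principle for homotopies is \emph{homotopy induction}.

\emph{Homotopies.} Juxtaposition denotes composition of functions and also whiskering. Thus, for a homotopy $h$ and a function $k$, we have $kh\defeq\lambda x.\,\ap_k(h(x))$ and $hk\defeq\lambda x.\,h(k(x))$. Whiskering preserves concatenation and inverses. For $h:g\sim g'$ and $k:l\sim l'$, naturality~\cite[Lemma 2.4.3]{HoTT} says that
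\begin{equation}\label{eq:nat}
(gk)\cdot(hl')=(hl)\cdot(g'k).
\end{equation}
In particular, $eH=He$ for every $H:e\sim\id$.

\emph{Embeddings and truncation levels.} An embedding is a map whose fibres are propositions. For $n\ge-1$, the $n$-types are closed under retracts, subtypes and $\Pi$, and $X$ is an $n$-type if and only if $\Omega^{n+1}(X,x)$ is contractible for all $x$~\cite[Sections 7.1 and 7.2]{HoTT}. A fibrewise map is an equivalence, or an embedding, if and only if its total map is one~\cite[Theorem 4.7.6]{HoTT}.

\begin{defi}[\cite{Sh}]
A \emph{retract} of $X$ is a tuple $\rho=(A,r,s,H)$ with $r:X\to A$, $s:A\to X$ and $H:rs\sim\id$. For $X:\UU$, the retracts with $A:\UU$ form the type $\Retr(X)$. A map $f:X\to X$ \emph{splits} if we have a retract with $sr\sim f$. The types of \emph{pre-idempotents} and \emph{quasi-idempotents} are
\[
\PIdem(X)\defeq\Sigma_{f:X\to X}(ff\sim f),\qquad
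\QIdem(X)\defeq\Sigma_{(f,I):\PIdem(X)}(fI\sim If).
\]
\end{defi}

A retract determines the pre-idempotent $\pre(\rho)\defeq(sr,sHr)$. Whiskering the equation $rsH=Hrs$ by $s$ and $r$ makes it a quasi-idempotent. The following converse is the only result on idempotents that we quote.

\begin{thm}[{Shulman~\cite{Sh}}]\label{thm:shulman}
The underlying map of every quasi-idempotent splits.
\end{thm}

Write $\fix f\defeq\Sigma_x(f(x)=x)$. We need the type-theoretic form of the familiar rolling rule for fixed points. When $B$ is a proposition, it gives a special case of the Fixed Point Lemma~\cite[Lemma 4.1]{KECA}.

\begin{lem}\label{lem:roll}
For $h:A\to B$ and $g:B\to A$, there is an equivalence $\fix(gh)\simeq\fix(hg)$ which acts as $h$ on first components.
\end{lem}
\begin{proof}
Consider $\Sigma_{a:A}\Sigma_{b:B}(h(a)=b)\times(g(b)=a)$. Contracting $b$ with the first path gives $\fix(gh)$, with $b$ replaced by $h(a)$. Contracting $a$ with the second path gives $\fix(hg)$ and leaves $b$ unchanged.
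\end{proof}

\section{Backward Orbits}\label{sec:orbits}

For $f:X\to X$, the type of \emph{backward orbits} is the sequential limit
\[
L_f\defeq\Sigma_{a:\N\to X}\,\Pi_{n:\N}\big(f(a_{n+1})=a_n\big).
\]
It has a projection $\pi_f(a,p)\defeq a_0$ and a shift $\sigma(a,p)\defeq(\lambda n.\,a_{n+1},\lambda n.\,p_{n+1})$. The usual description of paths in $\Sigma$- and $\Pi$-types gives
\begin{equation}\label{eq:paths}
\big((a,p)=(b,q)\big)\;\simeq\;\Sigma_{t:a\sim b}\,\Pi_{n:\N}\big(p_n\cdot t_n=\ap_f(t_{n+1})\cdot q_n\big).
\end{equation}

\begin{lem}\label{lem:idorbit}
The map $x\mapsto(\lambda n.\,x,\lambda n.\,\refl)$ is an equivalence $X\simeq L_{\id_X}$, with inverse $\pi_{\id}$.
\end{lem}
\begin{proof}
It is a section of $\pi_\id$. Given $(a,p):L_\id$, define $t_n:a_n=a_0$ by $t_0\defeq\refl$ and $t_{n+1}\defeq p_n\cdot t_n$. By~\eqref{eq:paths}, this identifies $(a,p)$ with the constant orbit at $a_0$.
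\end{proof}

The next lemma is part of Shulman's proof that splitting recovers a retract. We give a proof which visibly does not use univalence.

\begin{lem}\label{lem:recover}
For a retract $\rho=(A,r,s,H)$, the map
\[
c_\rho:A\to L_{sr},\qquad c_\rho(a)\defeq\big(\lambda n.\,s(a),\ \lambda n.\,\ap_s(H(a))\big)
\]
is an equivalence, and $\pi_{sr}c_\rho\equiv s$.
\end{lem}
\begin{proof}
Let $M$ be the type of tuples $(x,a,p,q)$ with $x:\N\to X$, $a:\N\to A$, $p_n:s(a_n)=x_n$ and $q_n:r(x_{n+1})=a_n$. Contracting $(x,p)$ gives $L_{rs}\simeq M$. Contracting $(a,q)$ gives $L_{sr}\simeq M$, and the map $(x,a,p,q)\mapsto(x,\lambda n.\,\ap_s(q_n)\cdot p_n)$ is left inverse, hence inverse, to this equivalence. Therefore
\[
L_{rs}\to L_{sr},\qquad(a,q)\mapsto(sa,\lambda n.\,\ap_s(q_n))
\]
is an equivalence. So is the map $L_{\id_A}\to L_{rs}$ that replaces $q_n$ by $H(a_{n+1})\cdot q_n$. Composing both with Lemma~\ref{lem:idorbit} gives $c_\rho$, up to unit laws.
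\end{proof}

Finally, the shift has the same fixed points as $f$.

\begin{lem}\label{lem:shift}
For every $f:X\to X$ and $y:X$,
\[
\big(f(y)=y\big)\;\simeq\;\Sigma_{w:L_f}\,(\pi_f(w)=y)\times(\sigma(w)=w).
\]
\end{lem}
\begin{proof}
By~\eqref{eq:paths}, an element on the right consists of an orbit $(a,p)$, a path $e:a_0=y$, paths $t_n:a_{n+1}=a_n$, and proofs of $p_{n+1}\cdot t_n=\ap_f(t_{n+1})\cdot p_n$. The triples $(a,t,e)$ form the fibre of $\pi_\id$ over $y$. By Lemma~\ref{lem:idorbit}, we may contract them to $(\lambda n.\,y,\lambda n.\,\refl,\refl)$. What remains is a sequence $p:\N\to(f(y)=y)$ with paths $p_{n+1}=p_n$. Now apply Lemma~\ref{lem:idorbit} to the type $f(y)=y$.
\end{proof}

\section{Coherent Idempotents without Univalence}\label{sec:idem}

Without univalence, paths in $\Retr(X)$ are too fine a notion of sameness, so we spell out the right one.

\begin{defi}
An \emph{equivalence} from $\rho=(A,r,s,H)$ to $\rho'=(A',r',s',H')$ consists of an equivalence $\varphi:A\to A'$, homotopies $\beta:s'\varphi\sim s$ and $\alpha:\varphi r\sim r'$, and a path
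\[
\kappa:(\alpha s'\varphi)\cdot(H'\varphi)=(\varphi r\beta)\cdot(\varphi H).
\]
We write $\rho\approx\rho'$ for the type of these.
\end{defi}

\begin{lem}\label{lem:transfer}
Fix $\rho$, $A'$, $s'$, an equivalence $\varphi$, and $\beta$ as above. The type of tuples $(r',H',\alpha,\kappa)$ completing them is contractible.
\end{lem}
\begin{proof}
Contract $(r',\alpha)$. It remains to give $H'$ with a prescribed value of $H'\varphi$. This is a fibre of precomposition with the equivalence $\varphi$.
\end{proof}

By Lemma~\ref{lem:recover}, every retract can be presented on a type $L_f$, but many maps $f$ may present the same retract. We single out one presentation. For $s:A\to X$, let
\[
\Pres(A,s)\defeq\Sigma_{g:X\to X}\,\Sigma_{c:A\to L_g}(\pi_gc\sim s).
\]
A retract $\rho$ has a \emph{canonical} presentation, and $L_f$ has a \emph{tautological} one:
\[
\can(\rho)\defeq(sr,c_\rho,\refl):\Pres(A,s),\qquad
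\taut(f)\defeq(f,\id,\refl):\Pres(L_f,\pi_f).
\]
An equivalence $\varphi:A\to A'$ with $\beta:s'\varphi\sim s$ induces an equivalence
\[
(\varphi,\beta)^*:\Pres(A',s')\to\Pres(A,s),\qquad(g,c,\gamma)\mapsto(g,c\varphi,(\gamma\varphi)\cdot\beta).
\]

\begin{lem}\label{lem:invariant}
Given $(\varphi,\beta,\alpha,\kappa):\rho\approx\rho'$, we have $\pre(\rho')=\pre(\rho)$ and $(\varphi,\beta)^*\can(\rho')=\can(\rho)$.
\end{lem}
\begin{proof}
By homotopy induction on $(s,\beta)$ and on $(r',\alpha)$, we may assume that $s\equiv s'\varphi$, that $r'\equiv\varphi r$, and that $\alpha$ and $\beta$ are trivial. Then $s'r'\equiv sr$, and $\kappa$ gives $H'\varphi=\varphi H$. Hence $s'H'\varphi=sH$ in the type $srs\sim s$. The two claims follow by applying to this path the functions
\[
h\mapsto(sr,hr)\qquad\text{and}\qquad h\mapsto\big(sr,\ \lambda a.\,(\lambda n.\,s(a),\lambda n.\,h(a)),\ \refl\big).\qedhere
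\]
\end{proof}

\begin{defi}
A \emph{coherent idempotent} is a map $f$ with a retraction of $\pi_f$ for which the two presentations agree:
\[
\Idem(X)\defeq\Sigma_{f:X\to X}\,\Sigma_{r:X\to L_f}\,\Sigma_{H:r\pi_f\sim\id}\big(\taut(f)=\can(L_f,r,\pi_f,H)\big).
\]
For $i:\Idem(X)$, we write $\rho_i=(A_i,r_i,s_i,H_i)$ for the retract $(L_f,r,\pi_f,H)$.
\end{defi}

This definition mentions no universe.

\begin{thm}\label{thm:classify}
For every retract $\rho$ of $X$, the type $\Sigma_{i:\Idem(X)}(\rho\approx\rho_i)$ is contractible.
\end{thm}
\begin{proof}
Let $\rho=(A,r,s,H)$. Arrange the components of an element in three groups:
\begin{enumerate}
\item $P\defeq(f,\varphi,\beta):\Pres(A,s)$, with a proof that $\varphi$ is an equivalence;
\item a tuple $(r',H',\alpha,\kappa)$ as in Lemma~\ref{lem:transfer}, giving a retract $\rho'\defeq(L_f,r',\pi_f,H')$;
\item a path $\taut(f)=\can(\rho')$.
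\end{enumerate}
The equivalence $(\varphi,\beta)^*$ sends $\taut(f)$ to $P$, and it sends $\can(\rho')$ to $\can(\rho)$ by Lemma~\ref{lem:invariant}. So the type in (3) is equivalent to $P=\can(\rho)$. This no longer depends on (2), which is contractible and can be dropped. Contracting $P$ with the remaining path leaves $\isEquiv(c_\rho)$. This proposition holds by Lemma~\ref{lem:recover}.
\end{proof}

Let $\cl(\rho):\Idem(X)$ be the first component of the centre. By~\cite[Theorem 5.8.2]{HoTT}, the theorem amounts to a family of equivalences
\begin{equation}\label{eq:cl}
\big(\cl(\rho)=i\big)\;\simeq\;(\rho\approx\rho_i).
\end{equation}
The identity equivalence gives $\cl(\rho_i)=i$, and thus $(i=j)\simeq(\rho_i\approx\rho_j)$. The answer to the first question follows.

\begin{cor}\label{cor:ua}
If $X:\UU$ and $\UU$ is univalent, then $i\mapsto\rho_i$ is an equivalence $\Idem(X)\simeq\Retr(X)$.
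\end{cor}
\begin{proof}
The type $\Sigma_{\rho'}(\rho\approx\rho')$ is contractible: contract $(A',\varphi)$ by univalence, then contract $(s',\beta)$, and apply Lemma~\ref{lem:transfer}. Hence $(\rho=\rho')\simeq(\rho\approx\rho')$. Theorem~\ref{thm:classify} now says that all fibres of $i\mapsto\rho_i$ are contractible.
\end{proof}

The other two questions are therefore about the maps
\[
u_P:\Idem(X)\to\PIdem(X),\qquad u_Q:\Idem(X)\to\QIdem(X)
\]
which send $i$ to the pre- and quasi-idempotent of $\rho_i$. By Lemma~\ref{lem:invariant},
\begin{equation}\label{eq:ucl}
u_P(\cl(\rho))=\pre(\rho).
\end{equation}
The next lemma shows that neither map identifies different elements. Any failure to be an embedding must lie in the path spaces.

\begin{lem}\label{lem:samemap}
If two retracts satisfy $sr\sim s'r'$, then $\rho\approx\rho'$. In particular, $sr\sim s_ir_i$ implies $\cl(\rho)=i$.
\end{lem}
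\begin{proof}
Put $\varphi\defeq r's$. It has the inverse $rs'$, since $rs'r's\sim rsrs\sim\id$ and symmetrically. Moreover, $s'\varphi\sim srs\sim s$ and $\varphi r\sim r's'r'\sim r'$. Lemma~\ref{lem:transfer} gives $\rho\approx(A',r'',s',H'')$ for some $H''$ and some $r''\sim\varphi r\sim r'$.

It suffices to show $(r'',H'')=(r',H')$, and by homotopy induction we may assume $r''\equiv r'$. We then need $\omega:r'\sim r'$ with $(\omega s')\cdot H'=H''$. Let $\ell\defeq H'^{-1}\cdot H'':\id\sim\id$ and $\omega\defeq\ell r'$. By~\eqref{eq:nat}, $(\ell r's')\cdot H'=H'\cdot\ell=H''$. The last claim follows from~\eqref{eq:cl}.
\end{proof}

\section{Split Pre-idempotents as Free Loops}\label{sec:loops}

To compare $\Idem(X)$ with $\PIdem(X)$, we first recover a retract from a bare map, using only a \emph{property} of that map. For $f:X\to X$, let $f^*$ be the endomap $k\mapsto kf$ of the type $X\to L_f$. An element of $L_{f^*}$ is a sequence of maps $k_n:X\to L_f$ with paths $q_n:k_{n+1}f=k_n$.

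\begin{defi}
A map $f$ is \emph{tame} if the type
\[
T_f\defeq\Sigma_{(k,q):L_{f^*}}(k_0\pi_f\sim\id)
\]
is contractible. In that case, the centre of $T_f$ provides $r_f\defeq k_0$ and $H_f:r_f\pi_f\sim\id$. We write $\Tame(X)$ for the subtype of $X\to X$ consisting of the tame maps.
\end{defi}

\begin{lem}\label{lem:tame}
For every retract $\rho=(A,r,s,H)$, the map $f\defeq sr$ is tame and $\pi_fr_f\sim f$.
\end{lem}
\begin{proof}
The type $A\to L_f$ is a retract of $X\to L_f$, with section $h\mapsto hr$ and retraction $k\mapsto ks$. The associated endomap is $f^*$. Lemma~\ref{lem:recover} thus gives an equivalence $(A\to L_f)\simeq L_{f^*}$, which sends $h$ to an orbit with $k_0\equiv hr$. Consequently,
\[
T_f\;\simeq\;\Sigma_{h:A\to L_f}(hr\pi_f\sim\id).
\]
Now $r\pi_fc_\rho\equiv rs\sim\id$, so $r\pi_f$ is inverse to the equivalence $c_\rho$. The type on the right is therefore contractible, with $h=c_\rho$. Hence $f$ is tame, and $\pi_fr_f\sim\pi_fc_\rho r\equiv f$.
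\end{proof}

We obtain two maps
\begin{align*}
m&:\Idem(X)\to\Tame(X), & m(i)&\defeq s_ir_i,\\
R&:\Tame(X)\to\Idem(X), & R(f)&\defeq\cl(L_f,r_f,\pi_f,H_f).
\end{align*}
They satisfy
\begin{equation}\label{eq:Rm}
R(m(i))=i\qquad\text{and}\qquad m(R(f))=\pi_fr_f,
\end{equation}
the first by Lemmas~\ref{lem:tame} and~\ref{lem:samemap}, and the second by~\eqref{eq:ucl}. We may think of $m(R(f))$ as a normal form of $f$. The central observation is that a witness of idempotence is the same as a homotopy between $f$ and its normal form.

\begin{lem}\label{lem:key}
For every tame $f$, there is an equivalence $(ff\sim f)\simeq(\pi_fr_f\sim f)$.
\end{lem}
\begin{proof}
Write $\pi$ and $r$ for $\pi_f$ and $r_f$. We first construct a homotopy
\begin{equation}\label{eq:srf}
\sigma rf\sim r.
\end{equation}
For an orbit $w=(a,p)$, let $w^+$ be the orbit $f(a_0),a_0,a_1,\dots$ with paths $\refl,p_0,p_1,\dots$. Then $\pi(w^+)\equiv f(\pi(w))$ and $\sigma(w^+)=w$, so
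\[
\sigma rf\pi(w)\equiv\sigma r\pi(w^+)=\sigma(w^+)=w.
\]
Let $(k,q)$ be the orbit in the centre of $T_f$. The maps $\sigma k_nf$, with the paths obtained by whiskering $q_n$, form another element of $L_{f^*}$. By the computation just made, it extends to an element of $T_f$. Since $T_f$ is contractible, its zeroth map $\sigma rf$ equals $r$.

Now let $B\defeq\Sigma_{t:X\to L_f}(\pi t\sim f)$. Apply Lemma~\ref{lem:shift} at each point $f(x)$ and distribute $\Pi$ over $\Sigma$. This gives
\[
(ff\sim f)\;\simeq\;\Sigma_{(t,p):B}(\sigma t\sim t).
\]
Contracting a singleton gives
\[
(\pi r\sim f)\;\simeq\;\Sigma_{(t,p):B}(r\sim t).
\]
For each $(t,p):B$, the homotopies $H_f$, $p$ and~\eqref{eq:srf} yield $\sigma t\sim\sigma r\pi t\sim\sigma rf\sim r$. Concatenating with this composite is an equivalence $(r\sim t)\simeq(\sigma t\sim t)$. So the two families over $B$ are equivalent.
\end{proof}

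\begin{cor}\label{cor:splittame}
The underlying map of a pre-idempotent splits if and only if it is tame.
\end{cor}
\begin{proof}
One direction is Lemma~\ref{lem:tame}. For the other, Lemma~\ref{lem:key} shows that $(L_f,r_f,\pi_f,H_f)$ splits $f$.
\end{proof}

Tameness is a proposition. Hence, if the theory has propositional truncation, a pre-idempotent that merely splits has an explicit splitting. With or without truncation, we can form the subtype $\SIdem(X)$ of $\PIdem(X)$ whose underlying maps are tame, and call its elements the \emph{split pre-idempotents}. The map $u_P$ takes values in it.

\begin{thm}\label{thm:loops}
There is an equivalence
\[
\SIdem(X)\;\simeq\;\Sigma_{i:\Idem(X)}(i=i)
\]
which, for every $i$, sends $u_P(i)$ to $(i,\refl)$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:key}, Lemma~\ref{lem:roll} and the two equations~\eqref{eq:Rm},
\[
\SIdem(X)\;\simeq\;\Sigma_{f:\Tame(X)}(\pi_fr_f\sim f)\;\simeq\;\fix(mR)\;\simeq\;\fix(Rm)\;\simeq\;\Sigma_i(i=i).
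\]
The first component of the image of $(f,I)$ is $R(f)$. For $u_P(i)$ this is $R(m(i))$, which equals $i$. So there is a family of loops $\ell_i:i=i$ such that $u_P(i)$ is sent to $(i,\ell_i)$. Compose with the equivalence $(i,\ell)\mapsto(i,\ell\cdot\ell_i^{-1})$.
\end{proof}

\section{Embedding into Pre-idempotents}\label{sec:pre}

Theorem~\ref{thm:loops} determines all coherent structures on a pre-idempotent.

\begin{cor}\label{cor:fibres}
If a split pre-idempotent corresponds to $(i,\ell)$, then the fibre of $u_P$ over it is equivalent to $\refl=\ell$. In particular, the fibre over $u_P(i)$ is $\Omega^2(\Idem(X),i)$.
\end{cor}
\begin{proof}
These are the fibres of $i\mapsto(i,\refl)$.
\end{proof}

To express this in terms of $X$, consider the one-point retracts $\pt(x)$ for $x:X$. Here $A\defeq\mathbf 1$, the section is constant at $x$, and $H(\star)\defeq\refl$.

\begin{lem}\label{lem:points}
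The map $x\mapsto\cl(\pt(x))$ is an embedding $X\to\Idem(X)$. For $n\geq-1$, the type $\Idem(X)$ is an $n$-type if and only if $X$ is.
\end{lem}
\begin{proof}
By~\eqref{eq:cl}, the fibre over $i$ is $\Sigma_x(\pt(x)\approx\rho_i)$. Fix an equivalence $\varphi:\mathbf 1\to A_i$. Then $(x,\beta)$ ranges over a singleton, and $\alpha$ and $\kappa$ range over contractible types because $A_i$ is contractible. So the fibre is equivalent to the proposition $\mathbf 1\simeq A_i$.

Thus $X$ is a subtype of $\Idem(X)$. By~\eqref{eq:Rm}, $\Idem(X)$ is a retract of a subtype of $X\to X$. The second claim follows.
\end{proof}

\begin{thm}\label{thm:pre}
The map $u_P:\Idem(X)\to\PIdem(X)$ is an embedding if and only if $X$ is a $1$-type.
\end{thm}
\begin{proof}
A type is a proposition if and only if it is contractible as soon as it has an element. So $u_P$ is an embedding exactly when its fibre over every $u_P(i)$ is contractible. By Corollary~\ref{cor:fibres}, this says that $\Idem(X)$ is a $1$-type. Apply Lemma~\ref{lem:points}.
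\end{proof}

\begin{exa}
By~\eqref{eq:ucl}, Corollary~\ref{cor:fibres} and Lemma~\ref{lem:points}, the coherent structures on the pre-idempotent $(\lambda y.\,x,\lambda y.\,\refl)$ form the type $\Omega^2(X,x)$. In homotopy type theory, for $X\defeq S^2$, its set of components is $\pi_2(S^2)\cong\mathbb Z$. Univalence alone also yields a counterexample. Kraus and Sattler~\cite{KS} prove that, in a hierarchy of univalent universes, $\UU_n$ is not an $n$-type. So $u_P$ is not an embedding for $X\defeq\UU_1$.
\end{exa}

\section{Embedding into Quasi-idempotents}\label{sec:quasi}

\subsection{Low Truncation Levels}

Shulman observed that his splitting of a quasi-idempotent $(f,I,J)$ reproduces $I$, though not always $J$. We derive what we need from the following statement, which does not depend on any particular splitting.

\begin{lem}\label{lem:unique}
If $(f,I_0,J_0)$ and $(f,I_1,J_1)$ are quasi-idempotents, then $(f,I_0)=(f,I_1)$ in $\PIdem(X)$.
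\end{lem}
\begin{proof}
By the description of paths in $\Sigma$-types, we need $\gamma:f\sim f$ with
\[
(\gamma f)\cdot(f\gamma)\cdot I_1=I_0\cdot\gamma .
\]
Let $\omega\defeq I_1^{-1}\cdot I_0:f\sim f$ and $y\defeq f\omega$. By $J_0$ and $J_1$, we also have $y=\omega f$. Let $K\defeq fI_1$, which equals $I_1f$ by $J_1$. Two instances of~\eqref{eq:nat} give
\[
(ff\omega)\cdot K=K\cdot y\qquad\text{and}\qquad(\omega ff)\cdot K=K\cdot y.
\]
For $z\defeq I_1^{-1}\cdot y\cdot I_1:f\sim f$, it follows that
\[
fz=K^{-1}\cdot(ff\omega)\cdot K=y\qquad\text{and}\qquad zf=K^{-1}\cdot(\omega ff)\cdot K=y.
\]
Take $\gamma\defeq\omega^{-1}\cdot z\cdot z$. Then $\gamma f=y$ and $f\gamma=y$, so
\[
(\gamma f)\cdot(f\gamma)\cdot I_1=y\cdot y\cdot I_1=I_1\cdot z\cdot z=I_1\cdot\omega\cdot\gamma=I_0\cdot\gamma.\qedhere
\]
\end{proof}

For $(f,I):\PIdem(X)$, let $F(f,I)$ be the fibre of $u_P$, and let $G(f,I)\defeq(fI\sim If)$. The total spaces of $F$ and $G$ are $\Idem(X)$ and $\QIdem(X)$, and $u_Q$ is the total map of a fibrewise map $F\to G$.

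\begin{lem}\label{lem:retraction}
Each of the maps $F(f,I)\to G(f,I)$ has a retraction.
\end{lem}
\begin{proof}
Given $(f,I,J)$, Theorem~\ref{thm:shulman} provides a retract $\rho$ with $sr\sim f$. Put $v(f,I,J)\defeq\cl(\rho)$. Transporting the quasi-idempotent structure of $sr$ to $f$ and applying Lemma~\ref{lem:unique} gives $\pre(\rho)=(f,I)$. By~\eqref{eq:ucl}, we get $u_P(v(f,I,J))=(f,I)$. So $v$ is the total map of a fibrewise map $G\to F$.

By Lemma~\ref{lem:samemap}, $v(u_Q(i))=i$ for all $i$. The total map of $F\to G\to F$ is thus an equivalence, and hence so is each composite $F(f,I)\to G(f,I)\to F(f,I)$.
\end{proof}

In view of Corollary~\ref{cor:fibres}, a split pre-idempotent therefore extends to a quasi-idempotent exactly when its loop is trivial.

\begin{thm}\label{thm:twotypes}
If $X$ is a $2$-type, then $u_Q$ is an embedding. If $X$ is a $1$-type, then $u_Q$ is an equivalence.
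\end{thm}
\begin{proof}
The type $G(f,I)$ is a product of types of paths between paths in $X$. If $X$ is a $2$-type, it is a set, and so is its retract $F(f,I)$. A map between sets that has a retraction is an embedding. If $X$ is a $1$-type, both are propositions, and there are maps in both directions.
\end{proof}

\subsection{Counterexamples}

We now look over the identity map, where Shulman found the difference between coherent idempotents and quasi-idempotents~\cite{Sh}. Let $\tau\defeq(X,\id,\id,\lambda x.\,\refl)$ be the trivial retract, and let $i_0\defeq\cl(\tau)$.

\begin{thm}\label{thm:omega3}
The fibre of $u_Q$ over $u_Q(i_0)$ is equivalent to $\Pi_{x:X}\,\Omega^3(X,x)$.
\end{thm}
\begin{proof}
Call a pre- or quasi-idempotent \emph{invertible} if its underlying map is an equivalence, and call $i:\Idem(X)$ invertible if $s_ir_i$ is one.

We claim that the invertible $i$ form a contractible type with centre $i_0$. In $\tau\approx\rho_i$, contract $(\varphi,\alpha)$. There remain a proof that $r_i$ is an equivalence and a homotopy $\beta$ with $H_ir_i=r_i\beta$. Given the former, the latter data are contractible, since $\ap_{r_i}$ is an equivalence. So $(\tau\approx\rho_i)\simeq\isEquiv(r_i)$. As $s_i$ is a section of $r_i$, the map $r_i$ is an equivalence exactly when $s_ir_i$ is. The claim follows from Theorem~\ref{thm:classify}.

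Every $i$ with $u_Q(i)=u_Q(i_0)$ is invertible. By the claim, the fibre in question is the loop space of $\QIdem(X)$ at $u_Q(i_0)$. This may be computed in the subtype $Z$ of invertible quasi-idempotents.

If $f$ is an equivalence, whiskering by $f$ gives $(f\sim\id)\simeq(ff\sim f)$. Hence the invertible pre-idempotents form a contractible type, with centre $(\id,\lambda x.\,\refl)$. Therefore
\[
Z\;\simeq\;G(\id,\lambda x.\,\refl)\;\simeq\;\Pi_{x:X}\,\Omega^2(X,x).
\]
The last type is itself a loop space, so its loop spaces at any two points are equivalent by translation. The one at $\lambda x.\,\refl$ is $\Pi_x\Omega^3(X,x)$.
\end{proof}

\begin{cor}\label{cor:loopspace}
If $X$ is a loop space $\Omega(Y,y)$, then $u_Q$ is an embedding if and only if $X$ is a $2$-type.
\end{cor}
\begin{proof}
Translation gives $\Omega^3(X,x)\simeq\Omega^3(X,\refl)$ for all $x$. If $u_Q$ is an embedding, then $X\to\Omega^3(X,\refl)$ is contractible by Theorem~\ref{thm:omega3}. So is its retract $\Omega^3(X,\refl)$, and hence every $\Omega^3(X,x)$. The converse is Theorem~\ref{thm:twotypes}.
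\end{proof}

\begin{exa}
In homotopy type theory, $K(\mathbb Z,3)\simeq\Omega K(\mathbb Z,4)$~\cite{LF} is a loop space and a $3$-type, but not a $2$-type. For this type $u_Q$ is not an embedding, so the bound in Theorem~\ref{thm:twotypes} is sharp.
\end{exa}

We can also say exactly what a positive answer for all types would mean.

\begin{thm}
Let $\UU$ be a universe.
\begin{enumerate}
\item The map $u_P$ is an embedding for all $X:\UU$ if and only if all types in $\UU$ are $1$-types.
\item The map $u_Q$ is an embedding for all $X:\UU$ if and only if all types in $\UU$ are $2$-types.
\end{enumerate}
\end{thm}
\begin{proof}
Given Theorems~\ref{thm:pre} and~\ref{thm:twotypes}, only the forward direction of (2) remains. Let $Y:\UU$. By Corollary~\ref{cor:loopspace}, each $\Omega(Y,y)$ is a $2$-type, so each $\Omega^3(Y,y)$ is a set. In the manner of~\cite{KS}, consider the type of loops
\[
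X\defeq\Sigma_{y:Y}\,\Omega^3(Y,y).
\]
The projection $X\to Y$ has sets as fibres. It therefore induces embeddings on loop spaces, and equivalences $\Omega^3(X,(y,w))\simeq\Omega^3(Y,y)$. By Theorem~\ref{thm:omega3}, the type $\Pi_{(y,w):X}\,\Omega^3(Y,y)$ is contractible. It contains both $(y,w)\mapsto w$ and $(y,w)\mapsto\refl$. So every $w$ is trivial, and $Y$ is a $2$-type.
\end{proof}

By the result of Kraus and Sattler quoted above, univalence alone refutes the statements in (2) for the universe $\UU_3$.

\section{Conclusion and Open Problems}\label{sec:open}

Function extensionality and natural numbers suffice to classify the retracts of a type. The split pre-idempotents are the free loops in the classifying type. Coherent structures on a pre-idempotent are unique for $1$-types, those on a quasi-idempotent are unique for $2$-types, and neither bound can be raised.

We leave two questions unanswered. First, we know all fibres of $u_P$, but we have computed a fibre of $u_Q$ only over the identity. Is there a description of $\QIdem(X)$ in terms of $\Idem(X)$ as simple as Theorem~\ref{thm:loops}? Second, the natural numbers enter our definition only through $L_f$. Can a type satisfying Theorem~\ref{thm:classify} be built from $X$ with $\Sigma$, $\Pi$ and identity types alone?

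\end{document}
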